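\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Optimal Noether inequalities for foliations on non-ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least volume of a foliation of general type on a non-ruled complex surface, for every geometric genus $p_g\ge2$. It is $\frac76,\frac52,4$ for $p_g=2,3,4$, and $\frac32(p_g-1)$ for $p_g\ge5$. This settles a question of L\"u. On each fixed non-ruled surface we improve the slope $\frac32$ to $2$; in Kodaira dimension zero we get $\vol\ge 2p_g-13$, which is sharp for $p_g\ge39$. We also remove the exceptional case from L\"u's inequality for canonical foliated surfaces.
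\end{abstract}
\maketitle

\section{Introduction}
We study the canonical map of a complex foliated surface of general type, in order to find the smallest volume compatible with a given geometric genus.

For minimal surfaces of general type the answer is Noether's inequality $K_S^2\ge2p_g(S)-4$, and Beauville \cite{Bea} analysed the canonical map according to the dimension of its image. The theory of Brunella and McQuillan \cite{Bru,McQ} allows the same questions for a foliation $\sF$ on a smooth projective surface $S$. On a reduced model one sets
\[
p_g=p_g(\sF)=h^0(K_\sF),\qquad \vol(\sF)=\vol(K_\sF).
\]
The foliation is of general type if $\vol(\sF)>0$. For $p_g\ge2$ the system $|K_\sF|$ defines the canonical map $\varphi$. An $(a,b)$-surface is a minimal surface $Y$ of general type with $K_Y^2=a$ and $p_g(Y)=b$.

L\"u and Tan \cite{LT} proved the sharp inequality $\vol(\sF)\ge p_g-2$. L\"u then took the surface $S$ into account.

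\begin{theorem}[{L\"u \cite[Theorems 1.2, 1.3, 1.7]{Lu}}]\label{thm:lu}
Let $\sF$ be a foliation of general type on a non-ruled surface $S$.
\begin{enumerate}[(i)]
\item If $\varphi$ is generically finite, then $\vol(\sF)\ge2p_g-4$.
\item If $\varphi$ is birational, and $S$ is of general type and not birational to a $(1,0)$-surface, then
\begin{equation}\label{eq:bir}
\vol(\sF)\ge2p_g-4+\tfrac12\big(\sqrt{8p_g-23}-3\big),
\end{equation}
with equality only if $S$ is birational to a $(1,2)$-surface.
\item In all cases,
\begin{equation}\label{eq:lu}
\vol(\sF)\ge\min\big\{\tfrac32(p_g-1),\ 2p_g-4\big\}.
\end{equation}
\end{enumerate}
\end{theorem}

For $(1,0)$-surfaces, \cite{Lu} gives a bound weaker than \eqref{eq:bir}. Whether \eqref{eq:lu} is sharp is left open in \cite[Remark 1.8]{Lu}. Since then, Xu \cite{Xu} has extended such inequalities to arbitrary big divisors, and has shown in case (i) that $\vol(\sF)-(2p_g-4)$ is either zero or at least $\frac12$. Guo, Hu and L\"u \cite{GHL} have proved the sharp bound $\vol(\sF)\ge\frac16$ for $p_g\ge1$ on arbitrary surfaces.

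In the next three theorems, $\sF$ is a foliation of general type with $p_g\ge2$ on a non-ruled surface $S$, and $\chi=\chi(\cO_S)$, $q=q(S)$. We begin with a canonical image of dimension two.

\begin{theorem}\label{thm:finite}
Suppose that $\varphi$ is generically finite.
\begin{enumerate}[(i)]
\item If $p_g=3$, then $\vol(\sF)\ge\frac52$.
\item If $\varphi$ is birational and $S$ is any surface of general type, then \eqref{eq:bir} holds, with equality only if $S$ is birational to a $(1,2)$-surface.
\end{enumerate}
\end{theorem}

When the image is a curve, we can describe the foliations below the classical Noether line.

\begin{theorem}\label{thm:pencil}
Suppose that $\varphi$ induces a fibration over a curve $B$.
\begin{enumerate}[(i)]
\item If $p_g=2$, then $\vol(\sF)\ge\frac76$.
\item Suppose that $\vol(\sF)<2p_g-4$. Then the fibration is elliptic, non-isotrivial, and has a section. In Weierstrass form $y^2=x^3+g_2(t)x+g_3(t)$, the foliation is given by
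\begin{equation}\label{eq:ode}
\frac{dx}{dt}=\frac{D'}{6D}\,x+\frac{\delta}{D}\,(3x^2+2g_2)+2\eta y,
\end{equation}
where $D=4g_2^3+27g_3^2$, $\delta=3g_2'g_3-2g_2g_3'$ and $\eta\in\CC(B)$. Moreover,
\[
\vol(\sF)\ge\max\big\{\tfrac32(p_g-1+q),\ 2p_g-6\chi-1+q\big\}.
\]
\end{enumerate}
\end{theorem}

Together with explicit examples, these results give our main theorem.

\begin{theorem}\label{thm:main}
The following Noether type inequalities hold.
\begin{enumerate}[(i)]
\item $\vol(\sF)\ge\nu(p_g)$, where
\[
\nu(2)=\tfrac76,\qquad \nu(3)=\tfrac52,\qquad \nu(4)=4,\qquad \nu(p)=\tfrac32(p-1)\ \text{ for }p\ge5.
\]
Equality is attained for every $p_g\ge2$.
\item $\vol(\sF)\ge\min\{2p_g-4,\ 2p_g-6\chi-1\}$. Equality is attained for every $\chi\ge2$ and every $p_g\ge21\chi-3$.
\item If $S$ has Kodaira dimension zero, then $\vol(\sF)\ge2p_g-13$, and equality is attained for every $p_g\ge39$. If in addition $S$ is not birational to a K3 surface, then $\vol(\sF)\ge2p_g-4$.
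\end{enumerate}
\end{theorem}

\begin{remark}
(i) For $p_g=2,3$ the estimates of \cite{Lu} give $\vol(\sF)\ge1$ and $\vol(\sF)\ge2$. For $p_g\ge4$ the inequality in Theorem \ref{thm:main}(i) is \eqref{eq:lu}, and the new assertion is its sharpness. Part (ii) shows that the slope $\frac32$ can only be approached as $\chi\to\infty$.

(ii) We do not determine the least volume on surfaces of general type for $p_g\le6$, nor on K3 surfaces for $8\le p_g\le38$. We do not treat $p_g=1$, where there is no canonical map.
\end{remark}

Section \ref{sec:pre} collects estimates for the fixed part of $|K_\sF|$. Section \ref{sec:finite} proves Theorem \ref{thm:finite} and gives the examples with $p_g=3,4$. Section \ref{sec:pencil} proves Theorem \ref{thm:pencil} and gives the remaining examples. Theorem \ref{thm:main} is deduced in Section \ref{sec:noether}.

\section{Preliminary}\label{sec:pre}
\subsection{Basic facts}
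We follow \cite{Bru}. Let $\sF$ be a reduced foliation on $S$, and write $K=K_\sF$. An irreducible non-invariant curve $G$ satisfies the tangency inequality
\begin{equation}\label{eq:tang}
K\cdot G+G^2\ge0.
\end{equation}
A reduced invariant curve $R$ has normal crossings, and the index formula gives
\begin{equation}\label{eq:index}
K\cdot G\ge(K_S+R)\cdot G\qquad\text{for every component }G\text{ of }R.
\end{equation}
The exceptional curve of a blow-up is invariant. Its discrepancy for $K$ is $0$ at a singular point of $\sF$ and $1$ at a regular point.

Let $f:S\to B$ be a fibration that does not define $\sF$. If $v_0$ is a local generator of $\sF$ and $t$ is a local coordinate on $B$, the functions $v_0(t)$ define an effective divisor $\Delta$. By \cite[Proposition 4.1]{Lu},
\begin{equation}\label{eq:delta}
K\sim f^*K_B+\Delta,\quad\text{and no horizontal component of $\Delta$ is invariant.}
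\end{equation}

Now let $\sF$ be of general type and relatively minimal. Then every birational self-map of $S$ preserving $\sF$ is biregular \cite[Chapter 5]{Bru}. Let $K=P+N$ be the Zariski decomposition, so that $\vol(\sF)=P^2$. By McQuillan's theorem \cite[Theorem 8.1]{Bru}, $\lfloor N\rfloor=0$ and the support of $N$ is a disjoint union of \emph{chains} $\Gamma=\Gamma_1+\dots+\Gamma_r$. These are Hirzebruch--Jung strings of invariant curves with $K\cdot\Gamma_1=-1$ and $K\cdot\Gamma_i=0$ for $i>1$.

Let $n=n(\Gamma)\ge r+1$ be the determinant of $(-\Gamma_i\cdot\Gamma_j)$, and let $(\gamma_{ij})$ be the inverse matrix. The coefficient of $\Gamma_i$ in $N$ is $b_i=\gamma_{1i}$. For $i\le j$, the number $n\gamma_{ij}$ is the product of the determinants of the strings before $\Gamma_i$ and after $\Gamma_j$. Hence
\begin{equation}\label{eq:gamma}
\gamma_{ij}>0,\quad b_r=\tfrac1n,\quad \gamma_{ir}\le\gamma_{ii},\quad \gamma_{11}=b_1,\quad \gamma_{ii}\ge2b_i\ \ (i\ge2).
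\end{equation}

\subsection{The fixed part of the canonical system}
Assume that $p_g\ge2$. Write $|K|=|M|+Z$, where $Z$ is the fixed part, and let $Z'$ be the part of $Z$ outside the chains. Then
\[
\vol(\sF)=P\cdot M+P\cdot Z'.
\]
For a chain $\Gamma$, let $a_i$ be the coefficient of $\Gamma_i$ in $Z$, and put $c_j=Z'\cdot\Gamma_j$. The equations $(M+Z-N)\cdot\Gamma_j=0$ give
\begin{equation}\label{eq:coef}
a_i=b_i+\sum_j(M\cdot\Gamma_j+c_j)\gamma_{ij}.
\end{equation}
In particular $a_i\ge1$.

Part (i) of the next lemma is due to \cite{Lu,Xu}. Parts (ii) and (iii) are variants of \cite[Propositions 4.4 and 1.2]{GHL}. We include the short proofs.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item Let $M\equiv\ell A$, where $\ell$ is a positive integer and $A$ is a nef divisor. Then $\vol(\sF)\ge M^2+\frac{\ell^2}{\ell+1}Z\cdot A$. If $M^2>0$ and $Z\cdot M=0$, then $Z=0$.
\item Let $G$ be a non-invariant component of $Z'$ with coefficient $m$. For any chain $\Gamma$,
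\[
(m+1)P\cdot G\ge M\cdot G+m\sum_j(G\cdot\Gamma_j)(\gamma_{jj}-b_j).
\]
Also $(m+1)P\cdot G\ge M\cdot G$, whether or not there are chains.
\item If an invariant irreducible curve $G$ outside the chains meets a chain with $n(\Gamma)\ge3$, then $P\cdot G\ge\frac16$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $A\cdot\Gamma_i>0$, then $a_i\ge(\ell+1)b_i$ by \eqref{eq:coef}. So $(Z-N)\cdot A\ge\frac{\ell}{\ell+1}Z\cdot A$, and we use $\vol(\sF)\ge P\cdot M$. In the last case, $K=M+Z$ is the Zariski decomposition by the Hodge index theorem, and $\lfloor N\rfloor=0$.

(ii) We have $K\cdot G\ge M\cdot G+mG^2+(Z-Z')\cdot G$. By \eqref{eq:tang},
\[
(m+1)P\cdot G\ge M\cdot G+\big(Z-Z'-(m+1)N\big)\cdot G.
\]
If $G$ meets a curve $\Gamma_j$ of some chain, then $c_j\ge m$. So $a_j-(m+1)b_j\ge m(\gamma_{jj}-b_j)\ge0$ by \eqref{eq:coef}.

(iii) Let $n_1,\dots,n_k$ be the determinants of the chains meeting $G$. Each is met once, on its last curve, at a point where $G$ has Camacho--Sad index $-q_i/n_i$ in lowest terms. The index formula gives $P\cdot G=e+\sum(1-1/n_i)$ with an integer $e\ge-2$. If $e=-2$, these points are the only singularities of $\sF$ on $G$.

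Suppose that $0\le P\cdot G<\frac16$. Since some $n_i\ge3$, this forces $e=-2$ and $k=3$. Then $\sum q_i/n_i=-G^2$, so each $n_i$ divides the least common multiple of the other two. The only such triples with $\frac56<\sum1/n_i\le1$ are $(2,3,6)$, $(2,4,4)$ and $(3,3,3)$, for which $P\cdot G=0$. But $G$ and the three chains support an effective divisor of square zero, contrary to the Hodge index theorem.
\end{proof}

\section{The canonical map is generically finite}\label{sec:finite}
\subsection{Double covers}
Let $C_0$ and $\Phi$ denote the negative section and a fibre of the Hirzebruch surface $\mathbb F_2$. The last step of the next proof is modelled on the degree bounds for invariant plane curves in \cite{CL,Car}.

\begin{proposition}\label{prop:double}
Let $\sF$ be a reduced foliation on $S$. Let $\pi:S\to W$ be a generically finite morphism of degree two with $K=\pi^*H$, where $(W,H)$ is $(\PP^2,\cO(1))$ or $(\mathbb F_2,C_0+\Phi)$. In the second case, assume that $\pi^{-1}(C_0)$ is invariant. Then $S$ is ruled.
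\end{proposition}
\begin{proof}
Suppose that $S$ is not ruled. Let $h$ be the class of a line, respectively $C_0+2\Phi$. Write $\pi_*\cO_S=\cO_W\oplus L^{-1}$, with reduced branch curve $R\sim2L$, and put $k=L\cdot h$. Since $0\le K_S\cdot\pi^*h=2(K_W+L)\cdot h$, we have $k\ge3$, respectively $k\ge4$.

Let $v\in H^0(T_S\otimes K)$ define $\sF$. Then
\[
d\pi(v)\in H^0\big(W,T_W(H)\big)\oplus H^0\big(W,T_W(H-L)\big).
\]
The second summand vanishes. On $\PP^2$ this holds because $1-k\le-2$. On $\mathbb F_2$, the bundle $T_W$ is an extension of two line bundles of $h$-degree $2$, while $(H-L)\cdot h\le-3$. So $d\pi(v)$ is pulled back from $W$.

At a general ramification point, write $\pi(z,w)=(z^2,w)$. Then $2z\,v(z)$ is even in $z$, so $v(z)$ vanishes on $z=0$. Thus the ramification curves are invariant. The curves contracted by $\pi$ are invariant by \eqref{eq:tang}. Hence the reduced preimage $\widetilde R$ of $R$, respectively of $R\cup C_0$, is invariant.

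The curve $\widetilde R$ supports an effective $\mathbb Q$-divisor numerically proportional to $\pi^*h$. On $\PP^2$ take $\pi^*R$. On $\mathbb F_2$ take $\pi^*\big(R'+\frac12(R'\cdot C_0)C_0\big)$, where $R'$ is the part of $R$ other than $C_0$. Now \eqref{eq:index} gives
\[
2=K\cdot\pi^*h\ge(K_S+\widetilde R)\cdot\pi^*h\ge2k,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(i)]
Take $\sF$ relatively minimal. As $S$ is not rational, $M^2\ge\deg\varphi\ge2$. If $\vol(\sF)<\frac52$, Lemma \ref{lem:basic}(i) gives $M^2=2$ and $Z=0$. Then $\varphi$ is a morphism of degree two onto $\PP^2$ with $K=\varphi^*\cO(1)$. This contradicts Proposition \ref{prop:double}.
\end{proof}

\subsection{Canonical foliated surfaces}
As in \cite[\S3.1]{Lu}, we restrict the canonical bundle of the surface to a hyperplane section. The new ingredient is the monodromy of the bicanonical pencil. We use Castelnuovo's bound \cite[III.2]{ACGH} in the following form: a non-degenerate integral curve of degree $n$ in $\PP^r$ has genus
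\[
g\le\sum_{i\ge1}\max\{0,\ n-1-i(r-1)\}.
\]

\begin{proposition}\label{prop:godeaux}
Let $Y$ be a smooth surface birational to a $(1,0)$-surface. If $|C|$ is a base-point-free system defining a birational map, then
\[
C^2-\sqrt{C^2}>2h^0(Y,C)-6.
\]
\end{proposition}
\begin{proof}
Let $Y_0$ be the minimal model and $K_0$ the pull-back of $K_{Y_0}$. We have $q(Y)=0$ and $h^0(2K_Y)=2$. After blowing up, we may assume that $|2K_Y|$ defines a morphism $f:Y\to\PP^1$. Its general fibre $F$ is irreducible.

We first check that $K_0\cdot F\ge2$. Otherwise the image $F_0$ of $F$ in $Y_0$ has $K_{Y_0}\cdot F_0=1$. Then $F_0\equiv K_{Y_0}$ by parity and the Hodge index theorem. Vanishing and Riemann--Roch give $h^0(2F_0)=2$, which is impossible as $F_0$ moves.

Let $C$ be a general member, of genus $g$. Put
\[
\Lambda=K_Y|_C,\quad n=C^2,\quad d=\deg\Lambda,\quad r=h^0(\cO_C(C))-1,\quad j=h^0(\Lambda)-1.
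\]
Then $n\ge5$ and $2g-2=n+d$, and Riemann--Roch gives $\epsilon:=n-2r=d-2j$. Since $r\ge h^0(Y,C)-2$, it suffices to prove that $\epsilon+2>\sqrt n$.

\smallskip
\emph{Case 1: $j\le1$.} Here $\epsilon+2\ge d\ge K_0\cdot C\ge\sqrt n$. Equality throughout would give $j=1$ and $C\equiv\sqrt n\,K_0$. Then $H^1(Y,C)=0$ by vanishing on $Y_0$. So $h^0(\Lambda)\le h^0(K_Y)+h^1(Y,C)=0$, a contradiction.

\smallskip
\emph{Case 2: $j\ge2$ and $|2\Lambda|$ is birational.} If $3r\le n+2$, then $\epsilon+2\ge(n+2)/3>\sqrt n$. Otherwise, since $n\ge2r$ by Clifford's theorem, Castelnuovo's bound gives $g\le2n-3r+1$. This says that $d\le3\epsilon$, that is, $\epsilon\ge j$.

Products of two sections of $\Lambda$ span a space of dimension at least $2j+1$, with equality only if $|\Lambda|$ maps $C$ onto a rational normal curve. Hence $h^0(2\Lambda)\ge2j+2$. Castelnuovo's bound for $|2\Lambda|$ then gives $g\le(2d-1-j)^2/(4j)$. Substituting $n=2g-2-d$ and $d=\epsilon+2j$, we get
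\begin{align*}
2j\big((\epsilon+2)^2-n\big)&\ge(2j-4)(\epsilon^2-\epsilon)-5j^2+18j-1\\
&\ge j(2j^2-11j+22)-1>0.
\end{align*}

\smallskip
\emph{Case 3: $j\ge2$ and $|2\Lambda|$ is not birational.} Put $k=F\cdot C$. Then $k\ge4$, because $F$ has genus at least two and is mapped birationally onto a curve of degree $k$.

We claim that $f|_C$ has monodromy group $\mathfrak S_k$. The points of $C\cap F_t$ form a cover of $|C|\times\PP^1$. Its group is $\mathfrak S_k$, by uniform position \cite[III.1]{ACGH} applied to one general fibre. For general $C$, the group of $f|_C$ is a normal subgroup of this group. By biduality, the dual hypersurface of the image of $F_t$ varies with $t$. So a general $C$ is simply tangent to some $F_t$ at one point and transverse to it elsewhere. The normal subgroup therefore contains a transposition, which proves the claim.

It follows that there is no field strictly between $\CC(f)$ and $\CC(C)$. The function field of the image of $|2\Lambda|$ contains $\CC(f)$, and so equals it. Hence the map defined by $|\Lambda|$ factors through $f|_C$, and $d\ge jk\ge4j$. The Hodge index theorem for $K_0+jF$ gives
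\[
n\le\frac{(d+jk)^2}{1+4j}<\frac{d^2}{j}.
\]
On the other hand, $\epsilon+2=d-2(j-1)\ge d\,\frac{j+1}{2j}\ge d/\sqrt j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}(ii)]
By Theorem \ref{thm:lu}(ii), we may assume that $S$ is birational to a $(1,0)$-surface. Take a reduced model on which the moving part $|C|$ of $|K|$ is free. As $\vol(\sF)\ge C^2$, Proposition \ref{prop:godeaux} gives $\vol(\sF)-\sqrt{\vol(\sF)}>2p_g-6$. This is \eqref{eq:bir} with strict inequality.
\end{proof}

\subsection{Examples with generically finite canonical map}
We use cyclic covers branched along invariant curves, an idea taken from \cite[\S3.3]{Lu}.

\begin{example}\label{ex:34}
There are reduced foliations on K3 surfaces with $(p_g,\vol)=(4,4)$ and $(3,\frac52)$.
\end{example}

Consider the surfaces
\begin{align*}
X_4&=\{w^4=xyu(x+y+u)\}\subset\PP^3,\\
X_5&=\{w^5=xu(u+x^2-y^2)\}\subset\PP(1,1,1,2),\qquad\deg u=2.
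\end{align*}
The first has six $A_3$ points. The second has four $A_4$ points and an $A_1$ point at the vertex. The minimal resolution $S$ of $X_m$ is a K3 surface.

Let $R$ be the reduced preimage of $\{w=0\}$ in $S$. It has simple normal crossings. It equals the pull-back of $\{w=0\}$ for $m=4$, and this pull-back plus $\frac12E$ for $m=5$, where $E$ lies over the vertex.

Let $f_1,f_2,\dots$ be the factors on the right-hand side of the equation. Define $\sF$ by
\[
\omega=\sum\lambda_i\,\frac{df_i}{f_i},\qquad\lambda_i\text{ very general subject to }\sum\lambda_i\deg f_i=0.
\]
Over a point $f_i=f_j=0$ of type $A_{m-1}$, the consecutive residues of $\omega$ are $(m-k)\lambda_i+k\lambda_j$ for $0\le k\le m$. Their ratios are irrational. Along $E$ and the component of $R$ meeting it, the residues are $\frac52\lambda_1$ and $5\lambda_1$. So $\sF$ is reduced along $R$.

Outside $R$, the cover that forgets $w$ is \'etale, and $\sum\lambda_i\log f_i$ has a single critical point downstairs. It is $(\lambda_1:\lambda_2:\lambda_3)$ for $m=4$, and $(1,0,-\lambda_2/(\lambda_2+\lambda_3))$ for $m=5$. Both are non-degenerate. Thus $\sF$ is reduced, and $K=K_S+R=R$. The nef part of $K$ is the pull-back of $\cO(1)$. Hence $\vol(\sF)=\cO_{X_m}(1)^2$ and $p_g=h^0(\cO_{X_m}(1))$, which are the stated values.

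\section{The canonical map induces a fibration}\label{sec:pencil}
In this section $S$ is not ruled, $\sF$ is relatively minimal, and the image of $\varphi$ is a curve. After resolving the base points, $M$ comes from a line bundle $L$ on a curve $B$, with $h^0(L)=p_g$ and $\ell:=\deg L\ge p_g-1$. So $M\equiv\ell A$, where $A$ is the image in $S$ of a general fibre. Lemma \ref{lem:basic}(i) gives
\begin{equation}\label{eq:pencil}
\vol(\sF)\ge\ell^2A^2+\frac{\ell^2}{\ell+1}\,Z\cdot A.
\end{equation}
If $A^2=0$, we have a fibration $f:S\to B$. We then write $F=A$ and $d=K\cdot F=Z\cdot F\ge1$. The genus $g$ of $F$ is positive.

\subsection{Fibrations of degree one}
Suppose that $A^2=0$ and $d=1$. Since $d$ is odd, $f$ does not define $\sF$. The horizontal parts of $Z$ and $\Delta$ are sections that are linearly equivalent on $F$, so they coincide. By \eqref{eq:delta}, this section $C$ is not invariant. (So far we have not used relative minimality.) Hence $N$ is vertical, and Lemma \ref{lem:basic}(ii) gives
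\begin{equation}\label{eq:d1}
\vol(\sF)\ge\ell+P\cdot C\ge\tfrac32\ell.
\end{equation}
This estimate is in \cite[\S4.2]{Lu}. We now refine it for $g=1$.

Let $\tau:S\to S_0$ be the contraction to the relatively minimal elliptic fibration, with zero section $O=\tau(C)$. Then $O^2=-\chi$. Near a point of $B$ with local coordinate $t$, take a minimal Weierstrass equation $y^2=x^3+g_2x+g_3$, and define $D$ and $\delta$ as in Theorem \ref{thm:pencil}. The form $\delta\,dt$ is a global section of $K_B\otimes\mathcal L^{10}$, where $\mathcal L$ is the Hodge bundle, of degree $\chi$. Put
\begin{align*}
\theta&=\partial_t+\Big(\frac{D'}{6D}x+\frac{\delta}{D}(3x^2+2g_2)\Big)\partial_x+\Big(\frac{D'}{4D}+\frac{9\delta}{2D}x\Big)y\,\partial_y,\\
\xi&=2y\,\partial_x+(3x^2+g_2)\,\partial_y.
\end{align*}
Both fields are tangent to the surface. For $\theta$, this follows from the identities $3g_2'D-g_2D'=27g_3\delta$ and $2g_3'D-g_3D'=-4g_2^2\delta$. The field $\theta$ is classical: it comes from differentiating elliptic functions with respect to their invariants \cite{FS}. See \cite{Mov} for related foliations.

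The function $z=x/y$ is a local equation of $O$, and $x=z^{-2}(1+O(z^4))$. For $v=\theta+\eta\xi$ with $\eta\in\CC(B)$, we find near $O$ that
\begin{equation}\label{eq:local}
zv=z\,\partial_t+\Big(\rho-\eta z\big(1+O(z^4)\big)+\frac{z^2h}{D}\Big)\partial_z,\qquad\rho=-\frac{3\delta}{2D},
\end{equation}
where $h$ is holomorphic and independent of $\eta$.

Over the smooth locus, consider the lifts of $\partial_t$ with at most a simple pole along $O$. Two of them differ by a multiple of $\xi$ that is constant on fibres. So $\theta$ is the only such lift invariant under $y\mapsto-y$. Moreover, the rational generator $v$ of $\sF$ with $v(t)=1$ has the form $\theta+\eta\xi$, which is \eqref{eq:ode}. As $v$ does have a pole along $O$, we get $\delta\ne0$. So $f$ is not isotrivial, $\chi>0$ and $q=g(B)$.

\begin{proposition}\label{prop:elliptic}
If $d=g=1$, then $\vol(\sF)\ge2\ell-6\chi+1-g(B)$.
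\end{proposition}
\begin{proof}
Write $Z=C+Z_v$. The vertical divisor $\Delta-Z$ is linearly equivalent to $f^*(L-K_B)$, and $f$ has a section. So $\Delta-Z=\sum_s\ell_sF_s$ with integers $\ell_s$.

For $s\in B$, let $e_s$ be the local intersection number of $Z_v$ and $C$ over $s$. Let $\beta_s$ be the number of blow-ups in $\tau$ centred on the transforms of $O$ over $s$. We claim that
\begin{equation}\label{eq:beta}
2\beta_s\le e_s+\ord_s\delta.
\end{equation}

Near $C\cap F_s$ we have coordinates $t$ and $u=z/t^{\beta_s}$, and $\sF$ is generated by $t^{\ell_s+e_s}uv$. Apply this field to $u$ and restrict to $C$. By \eqref{eq:local}, the result is $t^{\ell_s+e_s-2\beta_s}\rho$, which must be holomorphic. This proves \eqref{eq:beta} when $\ell_s\le\ord_sD$.

Suppose that $\ell_s>\ord_sD$. At the point of $O$ over $s$, the foliation on $S_0$ is generated by $t^mzv$ for some $m\ge\ell_s$. The field $t^mz\theta$ is holomorphic and vanishes along $t=0$. So $t^m\eta$ is a unit, and \eqref{eq:local} shows that the point is a saddle-node. It is therefore reduced. As $\sF$ is relatively minimal, $\tau$ does not blow it up. Thus $\beta_s=0$, and \eqref{eq:beta} holds again.

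If a curve $\Gamma_j$ of a chain meets $C$, then $a_j\ge2b_j$ by \eqref{eq:coef}. Hence $(Z_v-N)\cdot C\ge\frac12\sum e_s$. Since $C^2=-\chi-\sum\beta_s$, we obtain
\[
P\cdot C\ge\ell-\chi-\sum_s\Big(\beta_s-\frac{e_s}2\Big)\ge\ell-\chi-\frac{10\chi+2g(B)-2}{2}.
\]
Now use \eqref{eq:d1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}(ii)]
If $A^2>0$ or $d\ge2$, then \eqref{eq:pencil} gives $\vol(\sF)>2p_g-4$. If $d=1$ and $g\ge2$, then $\vol(\sF)\ge3(p_g-1)$ by \cite[Corollary 4.9]{Lu}. So $d=g=1$.

If $L$ were special, Clifford's theorem and \eqref{eq:d1} would give $\vol(\sF)\ge3(p_g-1)$. Hence $\ell=p_g-1+q$. The assertions follow from \eqref{eq:d1}, Proposition \ref{prop:elliptic} and the discussion before it.
\end{proof}

\subsection{Geometric genus two}
We first reduce to two configurations of volume one.

\begin{lemma}\label{lem:gap}
Suppose that $p_g=2$ and $\vol(\sF)<\frac76$. Then, after at most one blow-up, there is a fibration $f:S\to\PP^1$ with $K\sim F+Z$, where one of the following holds:
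\begin{enumerate}[(a)]
\item $Z=2E$ for an invariant section $E$ with $E^2=-1$, and $g\ge2$;
\item $Z=C_1+C_2$ for disjoint invariant sections with $C_i^2=-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $A^2>0$. By \eqref{eq:pencil} and Lemma \ref{lem:basic}(i), we have $\ell=A^2=1$ and $Z=0$. Also $2g-2=K_S\cdot A+1>0$. Blow up the base point. The exceptional curve $E$ is an invariant section, and the new canonical divisor is $F+E$ or $F+2E$. The first is impossible, since for $d=1$ the fixed section is not invariant. So (a) holds.

Suppose that $A^2=0$. By \eqref{eq:pencil} and \eqref{eq:d1}, we have $\ell=1$ and $d=2$, and so $B=\PP^1$. Let $C$ run over the horizontal components of $Z$, with coefficients $a_C$ in $Z$ and $b_C$ in $N$. Then
\begin{equation}\label{eq:excess}
\vol(\sF)-1=\sum_C\Big(\frac{a_C}2-b_C\Big)F\cdot C+P\cdot Z',
\end{equation}
and every term is non-negative by \eqref{eq:coef}.

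Unless $C$ is a section and the first curve of a chain, \eqref{eq:gamma} and \eqref{eq:coef} give $b_C\le a_C/3$. Its term is then at least $\frac16$. So each $C$ is a section and is the first curve of a chain $\Gamma$, whose other curves are vertical. For this chain, \eqref{eq:coef} becomes
\[
a_i=2b_i+\sum_jc_j\gamma_{ij}.
\]
In particular, the term of $C$ in \eqref{eq:excess} is $\frac12\sum c_jb_j$.

Assume that $n=n(\Gamma)\ge3$. By Lemma \ref{lem:basic}(iii), no invariant component of $Z'$ meets $\Gamma$. Lemma \ref{lem:basic}(ii) then gives $P\cdot Z'\ge\frac12\sum c_j(\gamma_{jj}-b_j)$. Therefore
\[
\vol(\sF)-1\ge\frac12\sum_jc_j\gamma_{jj}\ge\frac12\sum_jc_j\gamma_{rj}=\frac12\Big(a_r-\frac2n\Big)\ge\frac16,
\]
a contradiction.

So $\Gamma=C$ is a $(-2)$-curve, and its term is $c_1/4$. This forces $c_1=0$ and $a_C=1$. Thus $Z=C_1+C_2+Z_v$, where the three summands are disjoint and $Z_v$ is vertical. It follows that $P=F+\frac12(C_1+C_2)$ and $Z_v\le N$. Hence $Z_v=0$.
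\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}(i)]
We exclude (a) and (b). It suffices to find $\Delta'\in|2F+Z|$ with no component in $Z$. Indeed, $2F+Z$ has degree zero on each component of $Z$, so $\Delta'$ is then disjoint from $Z$. The sections defining $\Delta'$ and $Z$ give a morphism $\pi:S\to\mathbb F_2$ of degree two over $\PP^1$, with $\pi^*C_0=Z$. So $K=\pi^*(C_0+\Phi)$, contrary to Proposition \ref{prop:double}.

Suppose that $g=1$, so that we are in case (b). As $S$ is not ruled, $\chi\ge2$. Since $K_S\cdot F=K_S\cdot C_i=0$, Riemann--Roch gives $h^0(2F+Z)\ge4>h^0(2F)$. A member containing one $C_i$ contains the other, as one sees on a general fibre. So $\Delta'$ exists.

Suppose that $g\ge2$. The fibration does not define $\sF$, because $Z$ is horizontal and invariant. By \eqref{eq:delta}, $\Delta\sim3F+Z$ has no component in $Z$. It meets each component of $Z$ in exactly one point.

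Choose a coordinate $t$ on $\PP^1$ with $F_\infty$ general, and a function $x$ with divisor $\Delta-Z-3F_\infty$. Then $x$ has degree two on the fibres. It defines the hyperelliptic involution $\iota$, with fixed field $\CC(t,x)$.

Let $v$ be the rational generator of $\sF$ with $v(t)=x$. Near a general fibre, $v$ is a local generator of $\sF$ divided by an equation of $Z$. As $Z$ is invariant, the poles of $v(x)$ there are bounded by $2Z$. Since $g\ge2$, the space $H^0(F,2Z|_F)$ is spanned by $1,x,x^2$. Thus $v(x)\in\CC(t,x)$, and so $\iota$ preserves $\sF$.

Hence $\iota$ is biregular on the relatively minimal model. In case (a) it fixes the base point of $|K|$, so it is biregular on the blow-up too. It preserves $\Delta$ and $Z$.

We claim that some fibre $F_0$ contains the whole set $\Delta\cap Z$, and that the section defining $\Delta$ vanishes on the scheme $Z\cap F_0$. In case (b), this holds because $\iota$ exchanges $C_1$ and $C_2$. In case (a), take coordinates at $\Delta\cap E$ with $E=\{z=0\}$ and $\iota(t,z)=(t,-z)$. The local equation $xz^2$ of $\Delta$ is even in $z$, so it vanishes to order at least two on the fibre.

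By the claim, $x$ restricts to a regular function on the scheme $F_0$. This function is a constant $c$, since $h^0(\cO_{F_0})=1$. Therefore $\operatorname{div}(x-c)+Z+3F_\infty=F_0+\Delta'$, with $\Delta'$ as required.
\end{proof}

\subsection{Examples with canonical fibrations}
For $u=0$, the surfaces in the next example are elliptic modular surfaces in the sense of Shioda \cite{Shi}.

\begin{example}\label{ex:elliptic}
Let $\chi\ge2$, $0\le u\le10\chi-2$ and $e\ge\max\{0,u-\chi\}$ be integers, and put $\ell=2\chi+u+e$. There is a reduced foliation on an elliptic surface over $\PP^1$, with $\chi(\cO_S)=\chi$, such that
\[
p_g=\ell+1,\qquad\vol(\sF)=2\ell-\chi-\frac u2.
\]
\end{example}

\emph{The surface.} Take a connected trivalent plane graph with $4\chi$ vertices, for instance a prism. It gives a cover $\PP^1\to\PP^1$ of degree $12\chi$, branched only over $0,1,\infty$. All ramification indices over $0$ are $3$, all those over $1$ are $2$, and there are $2\chi+2$ poles.

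Multiply the monodromy at $\infty$ by $u$ successive transpositions, each splitting a cycle, and assign these to $u$ new branch points. Riemann's existence theorem gives a map $J:\PP^1\to\PP^1$ with the same indices over $0$ and $1$. It has $2\chi+2+u$ poles and $u$ further simple ramification points.

Write $J=4g_2^3/D$ with coprime forms $g_2,g_3$ of degrees $4\chi$ and $6\chi$. They define an elliptic surface $S_0$ whose singular fibres are of type $I_n$ and lie over the poles of $J$. Since $J'=108g_2^2g_3\delta/D^2$, the zeros of $\rho$ are the $u$ ramification points, and they are simple.

Let $T$ consist of the poles of $J$ and $e$ general points, so that $\deg T=\ell+2$. We consider the foliation defined by
\[
v=\theta+\eta\xi,\qquad\eta\,dt\in H^0\big(K_B(T)\otimes\mathcal L^{-1}\big),\qquad B=\PP^1.
\]
This line bundle has degree $\ell-\chi\ge2u$. So we may prescribe the $1$-jet of $\eta$ at each zero of $\rho$, and the residue at each point of $T$ still varies. We prescribe the jets in step (3) below, and take $\eta$ very general with these jets.

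\smallskip
(1) \emph{Smooth fibres with $\rho\ne0$.} If $\eta$ is regular, there is no singularity on the fibre, by \eqref{eq:local}. Over a point of $T$ the fibre occurs once in $\Delta$. Its only singularity is a saddle-node on $O$.

\smallskip
(2) \emph{Fibres of type $I_n$.} Use the uniformization $w\in\CC^*/t^{n\mathbb Z}$, and put
\[
\zeta=\frac{w+1}{2(w-1)}+\sum_{k\ge1}\Big(\frac{t^{nk}/w}{1-t^{nk}/w}-\frac{t^{nk}w}{1-t^{nk}w}\Big).
\]
Then $\zeta(t^nw)=\zeta(w)-1$ and $\zeta(1/w)=-\zeta(w)$. By the uniqueness of $\theta$,
\[
tv=t\,\partial_t+\big(c(t)-n\zeta\big)\,w\,\partial_w.
\]
Here $c=c(0)$ is a fixed non-zero multiple of the residue of $\eta\,dt$, so it is transcendental. The whole fibre occurs once in $\Delta$.

At the node with coordinates $w/t^j$ and $t^{j+1}/w$, where $0\le j<n$, we have $\zeta=-\frac12$. The eigenvalues there are $c+\frac n2-j$ and $1-c-\frac n2+j$. The only other singularity is the point $\frac{w+1}{w-1}=\frac{2c}n$ of the identity component. Its eigenvalues are $1$ and $\frac{c^2}n-\frac n4$. All these singularities are reduced.

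\smallskip
(3) \emph{Zeros of $\rho$.} The only singularity on the fibre lies on $O$. Choose $\lambda$ with $2\lambda^2=-\rho'(0)$, and prescribe $\eta(0)=-3\lambda$. With $w=z-\lambda t$, the field \eqref{eq:local} becomes
\[
\dot t=\lambda t+w,\qquad\dot w=2\lambda w+\big(\kappa-\lambda\eta'(0)\big)t^2+O(tw,w^2,t^3),
\]
where $\kappa$ does not depend on $\eta'(0)$. Prescribe $\eta'(0)=\kappa/\lambda$.

Blow up the point, with $w=tw_1$. The exceptional curve carries two singularities. The one at $w_1=\lambda$ has eigenvalues $2\lambda$ and $-\lambda$. The one at $w_1=0$ is radial. Blowing up the radial point gives a curve $G$ transverse to the foliation, with discrepancy $-1$.

The transform $C$ of $O$ passes through $w_1=-\lambda$. So $O$ pulls back to $C+E+G$, where $E$ is the first exceptional curve and $E^2=-2$.

\smallskip
On the resulting surface $S$, the foliation is reduced and
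\[
K\sim\ell F+C+\sum_{i=1}^uE_i,\qquad C^2=-\chi-u.
\]
The curves $C$ and $E_i$ are fixed in $|K|$, so $p_g=\ell+1$. The divisor $P=\ell F+C+\frac12\sum E_i$ has $P\cdot E_i=0$ and $P\cdot C=\ell-\chi-\frac u2>0$. It is therefore the nef part of $K$, and $P^2=2\ell-\chi-\frac u2$.

\begin{example}\label{ex:76}
There is a reduced foliation on a K3 surface with $p_g=2$ and $\vol(\sF)=\frac76$.
\end{example}

\emph{The surface.} Put
\begin{align*}
\phi_1&=(x-t^2+1)^2-32(t-3)(t+5)^2,\\
\phi_2&=(x+t^2-1)^2+32(t+3)(t-5)^2.
\end{align*}
With $\deg t=1$ and $\deg x=2$, these define curves on $\mathbb F_2$ disjoint from $C_0$. Each has one singular point, a node, at $(t,x)=(-5,24)$ and $(5,-24)$ respectively. Solving $\phi_1=\phi_2$ for $x$ and substituting gives $\phi_1=(t^2+7)^4/(t^2-1)^2$. So the curves meet only at the two points $t^2=-7$, $x=-24t$, with contact of order four.

The double cover $X:\ y^2=\phi_1\phi_2$ thus has two $A_1$ points and two $A_7$ points. Its minimal resolution $S$ is a K3 surface, elliptically fibred by $t$. Over $C_0$ lie two sections $C_1$ and $C_2$, on which $y/x^2=1$ and $-1$ respectively.

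In the coordinates $s=1/t$, $\hat x=x/t^2$, $\hat y=y/t^4$, the fibre $s=0$ is $E+E'$, where $E=\{\hat y=1-\hat x^2\}$ and $E'=\{\hat y=\hat x^2-1\}$. The curve $E$ meets $C_2$ and not $C_1$.

\smallskip
\emph{The foliation.} Put
\[
\alpha=4(tx+9t^2-105),\qquad\beta=7x^2+40tx+t^4-666t^2+16793.
\]
Expanding, one finds
\[
(\alpha\partial_t+\beta\partial_x)\phi_i=\big(14x+80t+(-1)^i(2t^2+14)\big)\phi_i,\qquad i=1,2.
\]
Hence the field
\[
V=\alpha\,\partial_t+(\beta+y)\,\partial_x+\big((14x+80t)y+\tfrac12\partial_x(\phi_1\phi_2)\big)\partial_y
\]
is tangent to $X$. Let $\sF$ be the foliation that it defines on $S$.

The zeros of $V$ on the affine part of $X$ are isolated. Indeed, they satisfy $\alpha=0$ and $\beta^2=\phi_1\phi_2$. But on the irreducible curve $\alpha=0$ we have $\beta^2/(\phi_1\phi_2)\to49$ as $t\to0$.

\smallskip
(1) \emph{The singular points of $X$.} At a point of type $A_{n-1}$, lift $V$ to the local cover $\CC^2$, and let $\mu_1,\mu_2$ be the eigenvalues there. The linear part of $V$ in $(t,x,y)$ then has eigenvalues $\mu_1+\mu_2$, $n\mu_1$, $n\mu_2$. Direct computation gives
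\[
\begin{array}{lll}
-64, & -64(1\pm\sqrt{-26}) & \text{at }(t,x)=(-5,24),\\[2pt]
-64\sqrt{-7}, & -256\sqrt{-7}\pm128\sqrt{-1} & \text{at }(t,x)=(\sqrt{-7},-24\sqrt{-7}).
\end{array}
\]
The other two points are obtained from these by $(t,x,y)\mapsto(-t,-x,y)$, which sends $V$ to $-V$.

In each case $\mu_1/\mu_2\notin\mathbb Q$. In the toric charts of the resolution, the eigenvalues are independent integral combinations of $\mu_1$ and $\mu_2$. So $V$ vanishes along no exceptional curve, and it has $n$ reduced non-degenerate singularities over the point. This accounts for $2+2+8+8=20$ singularities.

\smallskip
(2) \emph{The sections.} With $r=1/x$, the field $rV$ is
\[
\big(4t+O(r)\big)\partial_t-\big((7\pm1)r+O(r^2)\big)\partial_r.
\]
So $V$ has a simple pole along each $C_i$, and both curves are invariant. Each carries a reduced singularity at $t=0$.

\smallskip
(3) \emph{The fibre at infinity.} The field $s^2V$ is given by
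\begin{align*}
\dot s&=-4s(\hat x+9s-105s^3),\\
\dot{\hat x}&=1-\hat x^2+\hat y-32s\hat x-666s^2+840s^3\hat x+16793s^4.
\end{align*}
It vanishes to order one along $E'$, and it does not vanish along the invariant curve $E$.

Near the point $s=\hat x=0$ of $E'$, we have $\hat y=-1+\hat x^2+64s\hat x+738s^2+\cdots$. So $sV$ has linear part
\[
\dot s=-36s-4\hat x,\qquad\dot{\hat x}=72s+32\hat x.
\]
Its determinant is $-864$. The eigenvalues are therefore real and of opposite signs, and this singularity is reduced. The point $E\cap C_2$ is singular as well, since two invariant curves meet there.

\smallskip
The pole divisor of $V$ is $C_1+C_2+2E+E'$. So $K\sim F+C_1+C_2+E$ and $K^2=0$. Counted with multiplicity, $\sF$ has $c_2(T_S\otimes K)=24$ singularities, and we have found $20+2+2$ distinct ones. Hence there are no others, and $E\cap C_2$ is non-degenerate. It is the only singularity on $E$, so its eigenvalue ratio is $E^2=-2$ by the Camacho--Sad formula. Thus $\sF$ is reduced.

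The Zariski decomposition of $K$ is
\[
P=F+\tfrac12C_1+\tfrac23C_2+\tfrac13E,\qquad N=\tfrac12C_1+\tfrac13C_2+\tfrac23E.
\]
Therefore $p_g=h^0(\lfloor P\rfloor)=h^0(F)=2$ and $\vol(\sF)=P\cdot F=\frac76$.

\section{The Noether type inequalities}\label{sec:noether}
\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) For $p_g\ge4$ the inequality is \eqref{eq:lu}, and for $p_g=2$ it is Theorem \ref{thm:pencil}(i). Let $p_g=3$. If $\varphi$ is generically finite, apply Theorem \ref{thm:finite}(i). Otherwise $\ell\ge2$, and \eqref{eq:pencil} and \eqref{eq:d1} give $\vol(\sF)\ge\frac83$.

Equality is attained in Example \ref{ex:76} for $p_g=2$, and in Example \ref{ex:34} for $p_g=3,4$. For $p_g\ge5$, write $p_g-1=2\chi+u$ with $\chi\ge2$ and $u\in\{0,1\}$. Example \ref{ex:elliptic} with $e=0$ has volume $3\chi+\frac32u=\frac32(p_g-1)$. Its surface is not ruled, because $\chi\ge2$.

(ii) The inequality follows from Theorem \ref{thm:lu}(i) and Theorem \ref{thm:pencil}(ii). In Example \ref{ex:elliptic}, take $u=10\chi-2$ and $e\ge9\chi-2$. This gives every $p_g\ge21\chi-3$, with volume $2p_g-6\chi-1$.

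(iii) Suppose that $\vol(\sF)<2p_g-4$. By Theorem \ref{thm:lu}(i) and Theorem \ref{thm:pencil}(ii), $S$ has a non-isotrivial elliptic fibration with a section. So $\chi>0$, and the canonical bundle formula gives $2g(B)-2+\chi=0$. Hence $B=\PP^1$ and $\chi=2$, and $S$ is birational to a K3 surface. Now apply (ii) with $\chi=2$; the examples used there are blow-ups of K3 surfaces.
\end{proof}

\end{document}
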